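\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sE}{\mathscr E}
\newcommand{\sD}{\mathscr D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Integration along characteristics and near-vacuum solutions]{Integration along characteristics and global near-vacuum solutions of the relativistic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relativistic Boltzmann equation, small data, anisotropic Besov spaces, characteristics}

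\begin{abstract}
We give a short proof of the theorem of Hu, Liu, Peng and Zhou on global well-posedness near vacuum for the relativistic Boltzmann equation, with $\gamma\in(-2,1]$ and Besov regularity $2/r$ in two spatial variables. The time integral is taken first, along characteristics. The angular part of the gain term then reduces to an integral that one linear change of variables evaluates exactly. Soft and hard potentials are treated together, without pointwise decay estimates, spherical caps, or a div--curl lemma. The proof covers every finite $r>\max\{2,3/(\gamma+2)\}$ and allows smaller weights than the original one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation and its Cauchy problem}

In a sufficiently rare gas, particles should disperse before collisions can accumulate. Hu, Liu, Peng and Zhou \cite{HLPZ} recently proved a global existence theorem of this kind for relativistic particles. Their data may be unbounded, and have derivatives in only two spatial directions. Our purpose is to give a much shorter proof of their theorem.

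A particle of unit mass and momentum $p\in\R^3$ has energy $p^0=\sqrt{1+|p|^2}$ and velocity $\wh p=p/p^0$. We consider
\begin{equation}\label{eq:RB}
\partial_tf+\wh p\cdot\nabla_xf=Q(f,f),\qquad f(0,x,p)=f_0(x,p),
\end{equation}
for $t\geq0$ and $x,p\in\R^3$. Here $Q=Q^+-Q^-$ and, with $(t,x)$ suppressed,
\[
Q^+(f,u)=\int_{\R^3}\!\int_{\Sph}B\,f(p')u(q')\,d\omega\,dq,\qquad
Q^-(f,u)=\int_{\R^3}\!\int_{\Sph}B\,f(p)u(q)\,d\omega\,dq.
\]
To a pair $(p,q)$ we attach the quantities
\[
P=p+q,\quad E=p^0+q^0,\quad g=g(p,q)=\sqrt{2(p^0q^0-p\cdot q-1)},\quad \fs=g^2+4=E^2-|P|^2.
\]
The outgoing pair $(p',q')$ has the same $P,E,g,\fs$, and is determined by
\begin{equation}\label{eq:post}
p'=\frac P2+\frac g2\left(\omega+\frac{(P\cdot\omega)P}{\sqrt\fs\,(E+\sqrt\fs)}\right),\qquad
p'^0=\frac E2+\frac{g\,P\cdot\omega}{2\sqrt\fs}.
\end{equation}
The kernel vanishes on the null set $g=0$. Elsewhere it is
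\[
B(p,q,\omega)=\frac{g^\gamma\sqrt\fs}{4p^0q^0}\,\sigma_0(\theta),\qquad
0\leq\sigma_0\leq C_0,\qquad -2<\gamma\leq1,
\]
where $\sigma_0$ is a measurable function of the scattering angle $\theta$. Only the bounds on $\sigma_0$ will be used. We split the position as $x=(\eta,y)\in\R\times\R^2$.

\subsection{Assumptions and the main result}

With $r'=r/(r-1)$, our standing assumptions are
\begin{equation}\label{eq:param}
\max\Big\{2,\frac3{\gamma+2}\Big\}<r<\infty,\qquad
\ell>\frac1{r'},\qquad
m>\max\Big\{\ell+\frac3{r'},\frac5{r'}\Big\}.
\end{equation}
We keep the weights and functionals of \cite{HLPZ}. Put
\[
S_p=\langle x-(1+t)\wh p\rangle,\qquad W_p=S_p^\ell\,(p^0)^m,\qquad
W_0=\langle x-\wh p\rangle^\ell(p^0)^m,
\]
and let $\Delta_j$, $j\geq-1$, be the Littlewood--Paley blocks in $y$. The data belong to the space $X=\widetilde L^r_{p,\eta}(B^{2/r}_{r,1,W_0})$, whose norm is
\[
\sE_0(f_0)=\|f_0\|_X=\sum_{j\geq-1}2^{2j/r}\|W_0\Delta_jf_0\|_{L^r_{x,p}}.
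\]
For $0<T\leq\infty$, with all time norms taken over $(0,T)$, set
\begin{align*}
\sE_T(f)&=\sum_{j\geq-1}2^{2j/r}\|W_p\Delta_jf\|_{L^\infty_tL^r_{x,p}},\\
\sD_T(f,u)&=\sum_{i,k\geq-1}2^{2(i+k)/r}d_{ik},\qquad \sD_T(f)=\sD_T(f,f),
\end{align*}
where
\begin{equation}\label{eq:dik}
d_{ik}=\Big\||\wh p_1-\wh q_1|^{1/r}\,\|W_p\Delta_if(p)\|_{L^r_y}\,\|W_q\Delta_ku(q)\|_{L^r_y}\Big\|_{L^r_{t,\eta,p,q}}.
\end{equation}
Write $U(t)f_0(x,p)=f_0(x-t\wh p,p)$ and $f^\sharp(t)=U(-t)f(t)$. We call $f$ a \emph{mild solution} of \eqref{eq:RB} if
\begin{equation}\label{eq:mild}
f^\sharp(t)=f_0+\int_0^tQ(f,f)^\sharp(s)\,ds\qquad\text{for all }t\geq0,
\end{equation}
the integral being a Bochner integral in $X$.

\begin{theorem}\label{thm:main}
Let $-2<\gamma\leq1$ and assume \eqref{eq:param}. There exist $\delta_*,C>0$, depending only on $\gamma,r,\ell,m,C_0$, with the following property. For every nonnegative $f_0\in X$ with $\sE_0(f_0)\leq\delta_*$, problem \eqref{eq:RB} has a global mild solution $f\geq0$ such that $f^\sharp\in C([0,\infty);X)$, $f^\sharp(0)=f_0$, and
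\[
\sE_T(f)+\sD_T^{1/2}(f)\leq C\sE_0(f_0)\qquad\text{for all }T.
\]
Every mild solution with datum $f_0$ whose functionals $\sE_T$ and $\sD_T$ are finite for all $T<\infty$ is equal to $f$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{HLPZ}. That theorem assumes $r>2$ when $\gamma\geq0$, and $r>\max\{3/(\gamma+2),2/|\gamma|\}$ when $\gamma<0$. The first case is covered because $3/(\gamma+2)<2$ for $\gamma\geq0$. In the second case $r>2$, since $2/|\gamma|\geq2$ for $\gamma\geq-1$ and $3/(\gamma+2)>3$ for $\gamma<-1$. The weights in \cite{HLPZ} satisfy $\ell>1+3/r'$ and $m>3\ell/2+1/2+1/(2r')$. These inequalities give $\ell r'>4$ and $(m-\ell)r'>3$, hence \eqref{eq:param}.
\end{remark}

\begin{remark}
The condition $r>2/|\gamma|$, which forces $r\to\infty$ as $\gamma\uparrow0$, is absent from \eqref{eq:param}. The range of $r$ is therefore strictly larger than in \cite{HLPZ} when $-4/5<\gamma<0$. We make no claim that \eqref{eq:param} is optimal.
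\end{remark}

\subsection{Relation to the original proof}

In \cite{HLPZ}, H\"older's inequality reduces the collision estimate to two explicit integrals, called the loss and gain factors. These are shown to decay in $t$, uniformly in $(x,p)$. For the gain factor this takes localization to spherical caps, interpolation between angular bounds, a further angular estimate for $\gamma\geq0$, and a long division into momentum regimes. A div--curl lemma then controls $\sD_T$, and the final construction is referred to \cite{HLPZc}.

We retain from \cite{HLPZ} the reduction by H\"older's inequality, the substitution $q\mapsto\wh q$ in the loss term, the formula for $\wh p'-\wh q'$, the weighted Bernstein inequality, and the pointwise comparison of weights in \cite[Lemma~3.2]{HLPZ}. Each takes a few lines and is proved again here. The decay estimates and the div--curl argument are replaced altogether. We obtain neither the pointwise rate of \cite[Proposition~3.4]{HLPZ} nor the resulting bound for $Q(f,f)^\sharp$ in $L^1(0,\infty;X)$; the theorem does not require them. Apart from textbook analysis, we quote only two classical invariance properties of the collision variables, stated in Appendix~\ref{app}.

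\subsection{Ideas and strategies}

Three observations account for the simplification.

\medskip
\noindent\textit{Integrating in time first.}
Duhamel's formula integrates the source along characteristics, so we measure $Q^\sharp$ in $L^r_{x,p}L^1_t$ instead of $L^1_tL^r_{x,p}$. The collision factors then need only be integrable along each characteristic. This time integral can be estimated with $p,q,\omega$ frozen. It costs the inverse of the relative speed, and it removes both $t$ and $x$ from the problem.

\medskip
\noindent\textit{An exact angular integral.}
Let $w=\wh p'-\wh q'$ and $h=p'^0q'^0/E$. The singularity that remains in the gain factor is $|w|^{-1}|w_1|^{-r'/r}$. The vector $hw$ is a linear function of $\omega$, and the spherical integral of a function homogeneous of degree $-3$ changes under a linear map only by a determinant. We spend three powers of $h$ from the momentum weight to reach this degree. The resulting identity is precise enough for all $\gamma$, including $\gamma=1$.

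\medskip
\noindent\textit{Domination by free waves.}
Duhamel's formula places each weighted block of $f^\sharp$ in $L^r_{x,p}L^\infty_t$. Each weighted block of $f$ is thus dominated by a solution of the free transport equation, and $\sD_T$ is bounded by a linear change of variables in the $(t,\eta)$-plane.

\subsection{Related works}

Integrating a transported weight along characteristics is the classical device of the weighted $L^\infty$ theory near vacuum. It goes back to Illner and Shinbrot \cite{IS}, and to Bellomo and Toscani \cite{BT} for polynomial weights. Relativistic results in that framework are due to Glassey \cite{Glassey} and Strain \cite{StrainN}; see Cao and Li \cite{CL} for the Vlasov--Maxwell--Boltzmann system. Here the device is applied to the collision factors, since the solution itself need not be bounded. For small data in integral norms for the classical equation, we refer to \cite{Arsenio,CDP,HJKL}. The anisotropic spaces and the functional $\sD_T$ originate in \cite{HLPZc}.

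Domination by travelling waves is Tartar's method for semilinear hyperbolic systems in one space dimension \cite{Tartar}. Niesdroy \cite{Niesdroy} recently combined the same change of variables with a superposition of free solutions to solve the classical hard-sphere equation in critical $L^1$-based spaces, also without a div--curl lemma. Our fixed-point map treats the loss term implicitly in order to preserve the sign, as in \cite{KS} and \cite[Section~6]{HLPZ}.

\subsection{Other notations}

We write $\langle z\rangle=(1+|z|^2)^{1/2}$, and $z_1$ is the first component of $z\in\R^3$. Constants implicit in $\lesssim$ depend only on $\gamma,r,\ell,m,C_0$ and the fixed dyadic partition. In particular, they do not depend on $T$. For a collision we use the abbreviations
\begin{equation}\label{eq:abbr}
\beta=\frac g{\sqrt\fs},\qquad \mu=\frac{\fs}{4p^0q^0},\qquad
h=\frac{p'^0q'^0}E,\qquad w=\wh p'-\wh q'.
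\end{equation}
Note that $\beta<1$ and $h^{-1}=1/p'^0+1/q'^0\leq2$.

\subsection{Organization of the paper}

Section~\ref{sec:spaces} defines the norms along characteristics. Section~\ref{sec:factors}, the core of the paper, estimates the collision factors. Sections~\ref{sec:nonlinear} and~\ref{sec:interaction} derive the bilinear and a priori bounds, and Section~\ref{sec:global} proves Theorem~\ref{thm:main}. Elementary facts about collisions and dyadic blocks are gathered in Appendix~\ref{app}.

\section{Littlewood--Paley decomposition and weighted spaces}\label{sec:spaces}

\subsection{Decomposition in the variables $y$}

Fix smooth functions $\chi,\varphi:\R^2\to[0,1]$, supported in $\{|z|\leq4/3\}$ and $\{3/4\leq|z|\leq8/3\}$ respectively, with $\chi+\sum_{j\geq0}\varphi(2^{-j}\cdot)=1$; see \cite[Chapter~2]{BCD}. Let $\Delta_{-1}=\chi(D_y)$ and $\Delta_j=\varphi(2^{-j}D_y)$ for $j\geq0$. We denote the convolution kernel of $\Delta_j$ by $\psi_j$. The spectrum of $\Delta_jf$ lies in $\{|z|\leq\frac83\,2^j\}$, and therefore
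\begin{equation}\label{eq:support}
\Delta_j(\Delta_if\,\Delta_ku)=0\qquad\text{if }j\geq\max\{i,k\}+3.
\end{equation}
The blocks commute with translations, so $(W_p\Delta_jf)^\sharp=W_0\Delta_jf^\sharp$.

\subsection{Mixed norms along characteristics}

For $\rho\in\{1,r,\infty\}$ and $0<T\leq\infty$, let $Z^\rho_T$ be the space of functions $f$ on $(0,T)\times\R^6$ such that $W_0f^\sharp\in L^r_{x,p}L^\rho_t$ and
\[
\|f\|_{Z^\rho_T}=\sum_{j\geq-1}2^{2j/r}\Big\|\,\|W_0\Delta_jf^\sharp\|_{L^\rho_t(0,T)}\Big\|_{L^r_{x,p}}<\infty.
\]
Since $f=\sum_j\Delta_jf$, this norm controls $\|W_0f^\sharp\|_{L^r_{x,p}L^\rho_t}$. Each $\Delta_j$ is bounded for the latter norm, by \eqref{eq:pointwise}. Fatou's lemma for the sum in $j$ then shows that $Z^\rho_T$ is complete. The same applies to $X$.

For $H\in Z^1_T$, define the Duhamel integral $\cI H$ by
\[
(\cI H)^\sharp(t,x,p)=\int_0^tH^\sharp(s,x,p)\,ds.
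\]
This function is absolutely continuous in $t$ for almost every $(x,p)$, and $\cI$ commutes with $\Delta_j$ by Fubini's theorem. The definitions give at once
\begin{equation}\label{eq:linear}
\|U(\cdot)f_0\|_{Z^\infty_T}=\sE_0(f_0),\qquad
\|\cI H\|_{Z^\infty_T}\leq\|H\|_{Z^1_T},\qquad
\sE_T(f)\leq\|f\|_{Z^\infty_T}.
\end{equation}
The space $Z^r_T$ is used only to make sense of \eqref{eq:mild}. If $T<\infty$ and $H\in Z^r_T$, then Fubini's theorem and H\"older's inequality give
\begin{equation}\label{eq:bochner}
\int_0^T\|H^\sharp(t)\|_X\,dt\leq T^{1/r'}\|H\|_{Z^r_T}.
\end{equation}
The map $t\mapsto H^\sharp(t)$ is strongly measurable, because $X$ is isometric to a closed subspace of the separable space $\ell^1(L^r_{x,p})$ and each component is measurable. Thus $H^\sharp$ is Bochner integrable in $X$ on $(0,T)$. As $X$ embeds in $L^r_{x,p}$, its Bochner integral over $(0,t)$ equals $(\cI H)^\sharp(t)$.

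\section{Integral estimates for collision factors}\label{sec:factors}

It is convenient to rename the exponents:
\[
\alpha=\frac{r'}r=r'-1,\qquad a=r'\max\{-\gamma,0\},\qquad b=a+1+\alpha,\qquad L=\ell r',\qquad M=mr'.
\]
Since $b=r'\max\{1-\gamma,1\}$, the assumptions \eqref{eq:param} become
\begin{equation}\label{eq:exponents}
0<\alpha<1,\qquad b<3,\qquad L>1,\qquad n:=M-L-3>0,\qquad M>5.
\end{equation}
Our loss and gain factors are
\begin{align*}
K^-(t,x,p)&=\int_{\R^3}\!\int_{\Sph}\frac{\mu\,\beta^{-a}}{W_q^{r'}\,|\wh p_1-\wh q_1|^\alpha}\,d\omega\,dq,\\
K^+(t,x,p)&=\int_{\R^3}\!\int_{\Sph}\Big(\frac{W_p}{W_{p'}W_{q'}}\Big)^{r'}\frac{\mu\,\beta^{-a}}{|w_1|^\alpha}\,d\omega\,dq.
\end{align*}

Throughout this section we fix a characteristic, that is, a point $(x_0,p)\in\R^6$. All constants are independent of it. For a nonnegative function $\phi(t,x)$, put
\[
[\phi]=\sup_{t\geq0}\phi(t,x_0+t\wh p)+\int_0^\infty\phi(t,x_0+t\wh p)\,dt.
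\]
The bracket of an integral over $(q,\omega)$ is at most the integral of the brackets. For any momentum $\xi\neq p$, we have $S_\xi=\langle x_0-\wh\xi+t(\wh p-\wh\xi)\rangle$ on the characteristic. Since $L>1$ and $|\wh p-\wh\xi|<2$, it follows that
\begin{equation}\label{eq:line}
[S_\xi^{-L}]\leq1+\frac1{|\wh p-\wh\xi|}\int_\R\langle\tau\rangle^{-L}\,d\tau\lesssim\frac1{|\wh p-\wh\xi|}.
\end{equation}

\begin{proposition}[The loss factor]\label{prop:loss}
We have $[K^-]\lesssim1$.
\end{proposition}

\begin{proof}
By \eqref{eq:kin}, $\mu\leq1$ and $\beta\geq|\wh p-\wh q|/2$. Apply \eqref{eq:line} and substitute $z=\wh q-\wh p$, for which $dz=(q^0)^{-5}dq$. As $M>5$, we obtain
\[
[K^-]\lesssim\int_{\R^3}\frac{(q^0)^{-M}\,dq}{|\wh p-\wh q|^{a+1}|\wh p_1-\wh q_1|^\alpha}
\leq\int_{|z|<2}\frac{dz}{|z|^{a+1}|z_1|^\alpha}
=\frac{4\pi}{1-\alpha}\int_0^2\tau^{2-b}\,d\tau.
\]
The last integral is finite because $b<3$.
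\end{proof}

For the gain factor we need one lemma for the time integral and one for the angular integral. Both use the formula
\begin{equation}\label{eq:hw}
hw=\frac g2\,A\omega,
\end{equation}
proved in Proposition~\ref{prop:identities}. The matrix $A$ is symmetric, does not depend on $\omega$, and has eigenvalues $1$, $1$ and $\sqrt\fs/E\leq1$.

\begin{lemma}\label{lem:time}
For every $q\neq p$ and $\omega\in\Sph$,
\[
\bigg[\Big(\frac{S_p}{S_{p'}S_{q'}}\Big)^L\bigg]\lesssim\frac{h^L}{|w|}.
\]
\end{lemma}

\begin{proof}
Replacing $\omega$ by $-\omega$ exchanges $p'$ and $q'$, so we may assume $|\wh p-\wh p'|\leq|\wh p-\wh q'|$. Then $|\wh p-\wh q'|\geq|w|/2$. Define $\kappa$ by $|\wh p-\wh p'|=\kappa|w|$. The triangle inequality gives
\[
S_p\leq S_{p'}+\kappa(1+t)|w|\leq S_{p'}+\kappa(S_{p'}+S_{q'}),
\qquad\text{hence}\qquad
\frac{S_p}{S_{p'}S_{q'}}\leq\frac{1+\kappa}{S_{q'}}+\frac\kappa{S_{p'}}.
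\]
By \eqref{eq:line}, the bracket in the statement is bounded by a constant times
\[
\frac{(1+\kappa)^L}{|w|}+\frac{\kappa^{L-1}}{|w|}\leq\frac{2(1+\kappa)^L}{|w|}.
\]
As $h\geq1/2$, it remains to check that $\kappa\leq3h$. Choose $v\in\{p',q'\}$ with $v^0\geq E/2$. From \eqref{eq:kin}, \eqref{eq:pyth} and \eqref{eq:hw},
\[
\kappa|w|\leq|\wh p-\wh v|\leq\frac{g(p,v)}{\sqrt{p^0v^0}}\leq g\sqrt{\frac2{p^0E}},
\qquad
|w|\geq\frac{g\sqrt\fs}{2hE}.
\]
Thus $\kappa\leq2h\sqrt{2E/(\fs p^0)}$. Finally $\fs p^0\geq E^2/q^0\geq E$, again by \eqref{eq:kin}.
\end{proof}

The next identity takes the place of all the angular estimates in \cite[Section~3]{HLPZ}.

\begin{lemma}\label{lem:angle}
For every $q\neq p$,
\[
\int_{\Sph}\frac{d\omega}{h^3\,|w|^{3-\alpha}\,|w_1|^\alpha}=\frac{32\pi}{1-\alpha}\,\frac E{\beta^3\fs^2}.
\]
\end{lemma}

\begin{proof}
The function $\Phi(z)=|z|^{\alpha-3}|z_1|^{-\alpha}$ is homogeneous of degree $-3$. By \eqref{eq:hw}, the integrand equals $\Phi(hw)=8g^{-3}\Phi(A\omega)$. Compute the integral of $\Phi(Az)$ over $\{z\in\R^3:1<|Az|<2\}$ in two ways, using polar coordinates first for $z$ and then for $Az$. After division by $\log2$, this gives
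\[
\int_{\Sph}\Phi(A\omega)\,d\omega=\frac1{\det A}\int_{\Sph}\frac{d\nu}{|\nu_1|^\alpha}=\frac E{\sqrt\fs}\,\frac{4\pi}{1-\alpha}.
\]
The claim follows, since $g^3\sqrt\fs=\beta^3\fs^2$.
\end{proof}

\begin{proposition}[The gain factor]\label{prop:gain}
We have $[K^+]\lesssim1$.
\end{proposition}

\begin{proof}
Since $p'^0q'^0=hE$, Lemma~\ref{lem:time} yields
\[
[K^+]\lesssim\int_{\R^3}\mu\,\beta^{-a}\Big(\frac{p^0}E\Big)^M\int_{\Sph}\frac{h^{L-M}}{|w|\,|w_1|^\alpha}\,d\omega\,dq.
\]
The inner integrand is that of Lemma~\ref{lem:angle} multiplied by $h^{-n}|w|^{2-\alpha}$. The inequalities \eqref{eq:kin} for the pair $(p',q')$ give
\[
|w|\leq2\beta,\qquad h^{-1}\leq4\lambda,\qquad\text{where }\lambda=\min\Big\{\frac\fs E,\frac E\fs\Big\}\leq1.
\]
Hence the inner integral is bounded by a constant times $\lambda^n\beta^{-1-\alpha}E/\fs^2$. Inserting the value of $\mu$, we find
\begin{equation}\label{eq:static}
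[K^+]\lesssim\int_{\R^3}\beta^{-b}\Big(\frac{p^0}E\Big)^{M-1}\frac{\lambda^n}\fs\,\frac{dq}{q^0}.
\end{equation}

The region $g\leq1$ contributes at most a constant times $\int_{g\leq1}g^{-b}\,dq/q^0$. By Lorentz invariance, this integral may be computed at $p=0$. There $g^2=2(q^0-1)$ is comparable to $|q|^2$ on the region of integration, and the integral converges because $b<3$.

In the region $g>1$ we have $\beta^{-b}\lesssim1$. If $|p|\leq1$, its contribution to \eqref{eq:static} is therefore bounded by a constant times $\int(q^0)^{-M}dq<\infty$. If $|p|>1$, use spherical coordinates for $q$ with axis $p$ and polar angle $\vartheta$. We have $|q|\,d|q|=q^0\,dE$ and $\fs=2(p^0q^0-|p||q|\cos\vartheta+1)$. After integration in the azimuth, the measure $dq/q^0$ thus becomes $\pi|p|^{-1}\,d\fs\,dE$. The contribution is then at most a constant times
\[
\frac1{|p|}\int_{p^0}^\infty\Big(\frac{p^0}E\Big)^{M-1}\int_0^\infty\min\Big\{\frac\fs E,\frac E\fs\Big\}^n\,\frac{d\fs}\fs\,dE
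=\frac{p^0}{|p|}\,\frac2{n(M-2)}\lesssim1.\qedhere
\]
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

We first regard the collision terms as linear operators on functions of two momenta. For a measurable function $F(t,x,p,q)$ with $0<t<T$, set
\begin{gather*}
\cQ^+F=\int_{\R^3}\!\int_{\Sph}B\,F(p',q')\,d\omega\,dq,\qquad
\cQ^-F=\int_{\R^3}\!\int_{\Sph}B\,F(p,q)\,d\omega\,dq,\\
N_T(F)=\big\||\wh p_1-\wh q_1|^{1/r}W_pW_qF\big\|_{L^r_{t,x,p,q}}.
\end{gather*}

\begin{lemma}\label{lem:holder}
For $\rho\in\{1,r\}$ and $0<T\leq\infty$,
\[
\big\|W_0(\cQ^\pm|F|)^\sharp\big\|_{L^r_{x,p}L^\rho_t}\lesssim N_T(F).
\]
\end{lemma}

\begin{proof}
Put $G=|\wh p_1-\wh q_1|^{1/r}W_pW_q|F|$ and
\[
G^+=\Big(\iint\mu\,G(p',q')^r\,d\omega\,dq\Big)^{1/r},\qquad
G^-=\Big(\iint\mu\,G(p,q)^r\,d\omega\,dq\Big)^{1/r}.
\]
By \eqref{eq:prepost} and $\mu\leq1$, we have $\|(G^\pm)^\sharp\|_{L^r_{t,x,p}}=\|G^\pm\|_{L^r_{t,x,p}}\lesssim N_T(F)$. The bound \eqref{eq:kernel} reads $B\leq C_0\mu\beta^{-a/r'}$. H\"older's inequality for the measure $\mu\,d\omega\,dq$ therefore gives
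\[
W_p\,\cQ^\pm|F|\leq C_0\,(K^\pm)^{1/r'}G^\pm.
\]
On each characteristic, $(K^\pm)^{1/r'}$ is uniformly bounded in both $L^{r'}_t$ and $L^\infty_t$, by Propositions~\ref{prop:loss} and~\ref{prop:gain}. Consequently
\[
\big\|W_0(\cQ^\pm|F|)^\sharp(\cdot,x,p)\big\|_{L^\rho_t}\lesssim\big\|(G^\pm)^\sharp(\cdot,x,p)\big\|_{L^r_t}
\]
for $\rho=1$ and for $\rho=r$. Now take the norm in $L^r_{x,p}$.
\end{proof}

\begin{proposition}\label{prop:nonlinear}
There is a constant $C_*>0$, independent of $T\in(0,\infty]$, such that
\[
\|Q^\pm(f,u)\|_{Z^1_T}+\|Q^\pm(f,u)\|_{Z^r_T}\leq C_*\sD_T(f,u)
\]
whenever $\sE_T(f)$, $\sE_T(u)$ and $\sD_T(f,u)$ are finite. In this case the integrals defining $Q^\pm(f,u)$ converge absolutely almost everywhere.
\end{proposition}

\begin{proof}
Let $F=f(p)u(q)$ and $F_{ik}=\Delta_if(p)\,\Delta_ku(q)$. Estimate the factor of lower frequency in $L^\infty_y$ by Lemma~\ref{lem:bernstein}. With $d_{ik}$ as in \eqref{eq:dik}, this gives
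\[
N_T(F_{ik})\lesssim2^{2\min\{i,k\}/r}d_{ik}.
\]
Since $\sE_T(f)$ and $\sE_T(u)$ are finite, $F=\sum_{i,k}F_{ik}$ almost everywhere. By the last bound the series also converges in the norm $N_T$, and $N_T(F)<\infty$. The blocks $\Delta_j$ are uniformly bounded for this norm, by Lemma~\ref{lem:bernstein}. Using \eqref{eq:support} and summing a geometric series, we obtain
\begin{equation}\label{eq:product}
\sum_j2^{2j/r}N_T(\Delta_jF)\lesssim\sum_{i,k}\ \sum_{j\leq\max\{i,k\}+2}2^{2j/r}\,2^{2\min\{i,k\}/r}d_{ik}\lesssim\sD_T(f,u).
\end{equation}
Lemma~\ref{lem:holder}, applied to $F$, shows that $Q^\pm(f,u)=\cQ^\pm F$ converges absolutely almost everywhere. Applied to $|\psi_j|*_y|F|$, it justifies the use of Fubini's theorem in the identity $\Delta_j\cQ^\pm F=\cQ^\pm\Delta_jF$. Applying it to each $\Delta_jF$ and using \eqref{eq:product} proves the estimate.
\end{proof}

\section{Bilinear interaction and a priori estimates}\label{sec:interaction}

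The interaction functional is controlled by the norm of $Z^\infty_T$, whether or not its arguments solve an equation.

\begin{proposition}\label{prop:interaction}
For $0<T\leq\infty$ and $f,u\in Z^\infty_T$, we have $\sD_T(f,u)\leq\|f\|_{Z^\infty_T}\|u\|_{Z^\infty_T}$.
\end{proposition}

\begin{proof}
Let $\bar f_i(\eta,p)=\|W_0\Delta_if^\sharp\|_{L^r_yL^\infty_t}$, and define $\bar u_k(\eta,q)$ in the same way. For almost every $(t,\eta,p)$,
\[
\|W_p\Delta_if(t,\eta,\cdot,p)\|_{L^r_y}\leq\bar f_i(\eta-t\wh p_1,p).
\]
The linear map $(t,\eta)\mapsto(\eta-t\wh p_1,\eta-t\wh q_1)$ has Jacobian $|\wh p_1-\wh q_1|$. Hence
\[
d_{ik}^r\leq\int_{\R^6}\!\int_{\R^2}|\wh p_1-\wh q_1|\,\bar f_i(\eta-t\wh p_1,p)^r\,\bar u_k(\eta-t\wh q_1,q)^r\,dt\,d\eta\,dp\,dq
=\|\bar f_i\|_{L^r}^r\|\bar u_k\|_{L^r}^r.
\]
It remains to take $r$th roots and sum with the weights $2^{2(i+k)/r}$.
\end{proof}

Together with \eqref{eq:linear} and Proposition~\ref{prop:nonlinear}, this gives
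\begin{equation}\label{eq:bilinear}
\|\cI Q^\pm(f,u)\|_{Z^\infty_T}\leq C_*\sD_T(f,u)\leq C_*\|f\|_{Z^\infty_T}\|u\|_{Z^\infty_T}.
\end{equation}
From now on we set
\[
\delta_*=\frac1{10C_*}.
\]
Solutions in the uniqueness class of Theorem~\ref{thm:main} are not assumed to lie in $Z^\infty_T$ or to be small. Both properties follow from the equation.

\begin{proposition}\label{prop:apriori}
Let $f$ be a mild solution with $\sE_0(f_0)\leq\delta_*$, and suppose that $\sE_T(f)$ and $\sD_T(f)$ are finite for all $T<\infty$. Then $\|f\|_{Z^\infty_T}\leq2\delta_*$ for all $T<\infty$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:nonlinear}, $Q(f,f)\in Z^1_T\cap Z^r_T$. So the Bochner integrability in \eqref{eq:mild} is automatic, and \eqref{eq:mild} says that $f=U(\cdot)f_0+\cI Q(f,f)$. By \eqref{eq:linear}, $f\in Z^\infty_T$. Proposition~\ref{prop:interaction} now applies, and
\[
\sD_T^{1/2}(f)\leq\|f\|_{Z^\infty_T}\leq\delta_*+2C_*\sD_T(f).
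\]
If $\sD_T^{1/2}(f)\leq2\delta_*$, the right side is at most $\frac95\delta_*$. Thus $\sD_T^{1/2}(f)$ never takes the value $2\delta_*$. By dominated convergence it is continuous in $T$ and tends to $0$ as $T\to0$. It therefore stays below $2\delta_*$, and the claim follows from the displayed inequality.
\end{proof}

\section{Global existence and uniqueness}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\|\cdot\|$ for the norm of $Z^\infty_\infty$, and let $\varepsilon=\sE_0(f_0)\leq\delta_*$, so that $2C_*\varepsilon\leq\frac15$. We work in the nonempty closed set
\[
\mathcal K=\{u\in Z^\infty_\infty:\ u\geq0,\ \|u\|\leq2\varepsilon\}.
\]

\medskip
\noindent\textit{The fixed-point map.}
For $u\in\mathcal K$, consider the linear equation
\begin{equation}\label{eq:scheme}
f+\cI Q^-(f,u)=U(\cdot)f_0+\cI Q^+(u,u).
\end{equation}
By \eqref{eq:bilinear}, the operator $f\mapsto\cI Q^-(f,u)$ has norm at most $\frac15$. A Neumann series gives a unique solution $f=\Psi(u)\in Z^\infty_\infty$, and
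\[
\|f\|\leq\tfrac54\big(\varepsilon+\tfrac25\varepsilon\big)\leq2\varepsilon.
\]

\medskip
\noindent\textit{Positivity.}
By \eqref{eq:scheme}, for almost every $(x,p)$ the function $t\mapsto f^\sharp(t,x,p)$ has an absolutely continuous representative. It starts at $f_0(x,p)\geq0$ and has derivative $Q^+(u,u)^\sharp-Q^-(f,u)^\sharp$. Since $u\geq0$, this derivative is nonnegative almost everywhere on the set where $f^\sharp<0$. Such a function cannot become negative. Hence $\Psi$ maps $\mathcal K$ into itself.

\medskip
\noindent\textit{Existence.}
Let $f=\Psi(u)$ and $\tilde f=\Psi(\tilde u)$ with $u,\tilde u\in\mathcal K$. Subtracting the two equations, we get
\[
f-\tilde f+\cI Q^-(f-\tilde f,u)=\cI\big(Q^+(u-\tilde u,u)+Q^+(\tilde u,u-\tilde u)-Q^-(\tilde f,u-\tilde u)\big).
\]
By \eqref{eq:bilinear}, $\frac45\|f-\tilde f\|\leq\frac35\|u-\tilde u\|$. So $\Psi$ is a contraction, and its fixed point $f\in\mathcal K$ satisfies $f=U(\cdot)f_0+\cI Q(f,f)$. We use this formula to define $f(t)$ for every $t\geq0$. By \eqref{eq:linear} and Proposition~\ref{prop:interaction},
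\[
\sE_T(f)+\sD_T^{1/2}(f)\leq2\|f\|\leq4\sE_0(f_0).
\]
Proposition~\ref{prop:nonlinear} and \eqref{eq:bochner} show that $Q(f,f)^\sharp\in L^1(0,T;X)$ for all $T<\infty$. Therefore \eqref{eq:mild} holds, and $f^\sharp$ is continuous in $X$ with $f^\sharp(0)=f_0$.

\medskip
\noindent\textit{Uniqueness.}
Let $\tilde f$ be another mild solution in the stated class, and fix $T<\infty$. By Proposition~\ref{prop:apriori}, both $f$ and $\tilde f$ have norm at most $2\delta_*$ in $Z^\infty_T$. Since
\[
f-\tilde f=\cI Q(f-\tilde f,f)+\cI Q(\tilde f,f-\tilde f),
\]
estimate \eqref{eq:bilinear} gives $\|f-\tilde f\|_{Z^\infty_T}\leq8C_*\delta_*\|f-\tilde f\|_{Z^\infty_T}$. As $8C_*\delta_*=\frac45$, we conclude that $\tilde f=f$.
\end{proof}

\appendix
\section{Relativistic identities and analytic tools}\label{app}

We use two classical facts, both of which can be found in \cite{StrainC}. First, $g(p,q)$ and the measure $dq/q^0$ are Lorentz invariant. Second, the incoming and outgoing pairs may be exchanged in integrals against the M\o ller velocity $\beta\mu=g\sqrt\fs/(4p^0q^0)$. That is, for measurable $\Gamma\geq0$,
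\[
\iiint\beta\mu\,\Gamma(p,q,p',q')\,d\omega\,dq\,dp=\iiint\beta\mu\,\Gamma(p',q',p,q)\,d\omega\,dq\,dp;
\]
see the end of \cite[Section~1]{StrainC}. Since $\beta$ is the same for both pairs, the choice $\Gamma=\beta^{-1}F(p',q')$ with $F\geq0$ gives
\begin{equation}\label{eq:prepost}
\iiint\mu\,F(p',q')\,d\omega\,dq\,dp=4\pi\iint\mu\,F(p,q)\,dq\,dp.
\end{equation}

\begin{proposition}[Collision identities]\label{prop:identities}
Every pair of momenta $(p,q)$ satisfies
\begin{equation}\label{eq:kin}
\frac{E^2}{p^0q^0}\leq\fs\leq4p^0q^0,\qquad
|\wh p-\wh q|\leq\frac g{\sqrt{p^0q^0}}\leq2\beta.
\end{equation}
For $p\neq q$ and $\omega\in\Sph$, we have
\begin{gather}
B(p,q,\omega)\leq C_0\,\mu\,\beta^{\min\{\gamma,0\}},\label{eq:kernel}\\
g(p,p')^2+g(p,q')^2=g^2.\label{eq:pyth}
\end{gather}
Moreover, \eqref{eq:hw} holds with the matrix
\[
A=I-\frac{P\otimes P}{E(E+\sqrt\fs)},
\]
whose eigenvalues are $1$, $1$ and $\sqrt\fs/E$.
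\end{proposition}

\begin{proof}
Expanding the square and using $|\wh p|^2=1-(p^0)^{-2}$, we find
\[
p^0q^0|\wh p-\wh q|^2=2(p^0q^0-p\cdot q)-\frac{q^0}{p^0}-\frac{p^0}{q^0}=\fs-\frac{E^2}{p^0q^0}.
\]
This quantity is nonnegative, and it is at most $\fs-4=g^2$. Also $\fs=2p^0q^0+2(1-p\cdot q)\leq4p^0q^0$, by the Cauchy--Schwarz inequality in $\R^4$. These facts prove \eqref{eq:kin}.

Next, $B=\sigma_0\,\mu\,\beta^\gamma\fs^{(\gamma-1)/2}$. This gives \eqref{eq:kernel}, because $\gamma\leq1$, $\fs\geq4$ and $\beta<1$. By conservation of energy and momentum, the left side of \eqref{eq:pyth} equals $2(p^0E-p\cdot P-2)$, which is $g^2$.

Finally, \eqref{eq:post} yields
\[
Ehw=q'^0p'-p'^0q'=Ep'-p'^0P=\frac g2\Big(E\omega-\frac{(P\cdot\omega)P}{E+\sqrt\fs}\Big),
\]
which is \eqref{eq:hw}. The matrix $A$ is the identity on the orthogonal complement of $P$. Since $|P|^2=E^2-\fs$, its remaining eigenvalue is $\sqrt\fs/E$.
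\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $V$ be $W_p$ or $W_pW_q$, regarded as a function of $y$. Uniformly in $t,\eta,p,q$ and $j\geq-1$,
\[
\|V\Delta_ju\|_{L^r_y}\leq\big\|V(|\psi_j|*|u|)\big\|_{L^r_y}\lesssim\|Vu\|_{L^r_y},\qquad
\|V\Delta_ju\|_{L^\infty_y}\lesssim2^{2j/r}\|V\Delta_ju\|_{L^r_y}.
\]
\end{lemma}

\begin{proof}
Peetre's inequality gives $V(y)\lesssim\langle z\rangle^{2\ell}V(y-z)$. Hence, for any kernel $\psi$ on $\R^2$,
\begin{equation}\label{eq:pointwise}
V\,(|\psi|*|u|)\lesssim\big(\langle\cdot\rangle^{2\ell}|\psi|\big)*(V|u|).
\end{equation}
The functions $\langle\cdot\rangle^{2\ell}\psi_j$ are uniformly bounded in $L^1$, so the first claim follows from Young's inequality. For the second, choose a Schwartz function $\Theta$ whose Fourier transform equals $1$ on $\{|z|\leq8/3\}$, and put $\Theta_j=2^{2j}\Theta(2^j\cdot)$. Then $\Delta_ju=\Theta_j*\Delta_ju$ and $\|\langle\cdot\rangle^{2\ell}\Theta_j\|_{L^{r'}}\lesssim2^{2j/r}$. Apply \eqref{eq:pointwise} and H\"older's inequality.
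\end{proof}

\end{document}
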